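\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\BPn}{BPGL\langle n\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\title{Ext and Motivic Brown--Peterson Spectra over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every field of characteristic not $2$, we compute the algebra $\Ext$ over the quotients $E(n)$ of the dual motivic Steenrod algebra, and we determine all differentials in the $2$-complete slice spectral sequence for $\BPn$. Up to group extensions, this expresses the $2$-adic algebraic cobordism and $K$-theory of the field in terms of its Galois cohomology. We also show that the Adams spectral sequence for $BPGL$ collapses exactly when the cyclotomic character takes values in $\{\pm1\}$.
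\end{abstract}

\maketitle

\section{Introduction}
In motivic stable homotopy theory, the coefficients of a spectrum carry arithmetic information about the ground field $F$. The bigraded homotopy groups of the Eilenberg--Mac Lane spectrum record Galois cohomology, and those of $KGL$ are the algebraic $K$-groups. The truncated Brown--Peterson spectra $\BPn$ interpolate between these theories and algebraic cobordism. At the prime $2$, the main complication in computing their homotopy is the class $\rho$ of $-1$.

Hill analyzed the effect of $\rho$ over $\R$ \cite{Hill}. Using a $\rho$-Bockstein spectral sequence, he computed $\Ext$ over the Hopf algebroids $E(n)$ and $\A(1)$. The first of these is the Adams $E_2$-term for $\BPn$, and he showed that the Adams spectral sequence collapses, with an answer parallel to that of Hu and Kriz for Real cobordism \cite{HuKr}. Emming has since computed $\Ext$ over $\A(2)$, again over $\R$ \cite{Em}.

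Other fields have mostly been treated one class at a time. Ormsby computed the homotopy of $\BPn$ over $p$-adic fields \cite{Or}, and Ormsby and \O stv\ae r did so over $\Q$ \cite{OO}. Yagita and Heard ran mod $2$ slice spectral sequences over $\R$ \cite{Ya,He}. Kylling computed the homotopy of $MGL$ up to extension over $\R$, over number fields, and over fields of cohomological dimension at most $2$ \cite{Ky}. The first slice differential for $MGL$ over a general field appears in work of Nandy, R\"ondigs, and Zolotarev \cite{NRZ}. In $K$-theory, Rognes and Weibel treated number fields \cite{RW}, and Kahn split the $K$-groups with finite coefficients of non-exceptional fields, a class which includes the fields containing $\sqrt{-1}$ and those of positive characteristic \cite{Ka}. More recently, Bachmann, Burklund, and Xu used the cyclotomic character to determine the completed stable stems of a large class of fields \cite{BBX}.

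In this paper we assume only that the characteristic is not $2$. Theorem~\ref{thm:Ext} extends Hill's presentation of the algebra $\Ext_{E(n)}$ to all such fields; the general case has a family of hidden extensions which is absent over $\R$. Our main result, Theorem~\ref{thm:Main}, gives every differential in the slice spectral sequence for the $2$-completion of $\BPn$. There is one family of differentials for each $v_s$, and it is given by an explicit operation $\theta_s$ in Galois cohomology. No bound on the cohomological dimension is needed, and $F$ may be formally real. The substance of the theorem lies in the fields of characteristic zero which do not contain $\sqrt{-1}$.

The method is to twist by powers of a generator of the cyclotomic $\Z_2$-extension. After twisting, a Galois cohomology class becomes the product of a class which lifts for connectivity reasons and a class which is defined over $\Q$. The latter is governed by Hill's computation. Descent along the cyclotomic tower is also central to \cite{Ka} and \cite{BBX}, and the comparison of $\Q$ with $\R$ follows \cite{RW} and \cite{Ky}.

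We determine the homotopy groups only up to additive extensions, and we do not compute the homotopy of the spectrum associated to $\A(1)$. The last section gives applications to the Adams spectral sequence, to $MGL$, and to $K$-theory.

\section{Background}
\subsection{Motivic Cohomology and the Motivic Steenrod Algebra}
Throughout, $F$ is a field of characteristic not $2$, $F'=F(\sqrt{-1})$, and $k_\ast=K^M_\ast(F)/2$. We grade homologically. The \emph{stem} of the bidegree $(p,q)$ is $p$ and its \emph{coweight} is $p-q$. For a motivic spectrum $X$ we put
\[
\Pi_JX=\bigoplus_{p-q=J}\pi_{p,q}X.
\]

\begin{thm}[Voevodsky \cite{VoZ2}]\label{thm:BL}
The motivic cohomology group $H^{d}(F;\Z/2^r(w))$ is the Galois cohomology group $H^d(F;\mu_{2^r}^{\otimes w})$ if $d\leq w$, and it vanishes if $d>w$. The mod $2$ motivic cohomology of $F$ is $\M_2=k_\ast[\tau]$, where $|\tau|=(0,-1)$ and $k_d$ has bidegree $(-d,-d)$.
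\end{thm}

Let $\rho\in k_1$ be the class of $-1$. If $F'\neq F$, then the Gysin sequence in Galois cohomology shows that
\begin{equation}\label{eqn:Norm}
\rho a=0\quad\Longrightarrow\quad a=N(c)\text{ for some }c\in k_\ast(F'),
\end{equation}
where $N$ is the transfer.

Fix $0\leq n\leq\infty$. The dual Steenrod algebra \cite{VoPower,HKOst} has the quotient Hopf algebroid
\[
E(n)=\big(\M_2,\ \M_2[\tau_0,\dots,\tau_n]/(\tau_i^2+\rho\tau_{i+1}\text{ for }i<n,\ \tau_n^2)\big).
\]
The class $\tau_i$ is primitive of bidegree $(2^{i+1}-1,2^i-1)$. The two units agree on $k_\ast$, and $\eta_R(\tau)=\tau+\rho\tau_0$.

The following notation is used in all of our statements.
\begin{itemize}
\item For $j\geq0$, $\nu(j)$ is the $2$-adic valuation of $j$ if $j>0$ and this valuation is at most $n$. Otherwise $\nu(j)=\infty$.
\item For a monomial $v^I$ in variables $v_i$, $\mu(I)$ is the least index which occurs in it, and $\mu(0)=\infty$.
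\item We put $\ell_s=2^{s+1}-1$, and we read $\rho^{\ell_\infty}$ as $0$.
\end{itemize}

\subsection{Slice Spectral Sequence}
Choose polynomial generators $x_i$ of the $2$-local Lazard ring so that $x_{2^s-1}=v_s$ is the Hazewinkel generator and the others map to zero in $BP_\ast$. Then $\BPn$ is the quotient of $MGL_{(2)}$ by all generators other than $v_1,\dots,v_n$.

\begin{thm}[\cite{Ho,Sp,LT,GRSO}]\label{thm:Slices}
Let $X$ be the quotient of $MGL_{(2)}$ by all generators outside a set $\Sigma$. The slice tower $f_\ast X$ is a tower of $MGL$-modules, compatible with field extensions, and its layers are
\[
s_\ast X=H\Z_{(2)}[x_i\mid x_i\in\Sigma],\qquad |x_i|=(2i,i),
\]
with the evident action of $s_\ast MGL$. Moreover, $\Pi_Jf_mX=0$ for $J<m$.
\end{thm}

From now on we complete all spectra at $2$, including the terms of these towers, and we abbreviate
\[
H=H\Z,\qquad M=MGL,\qquad B=\BPn.
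\]
Homotopy groups are then derived $2$-complete, so $\pi_{p,q}(X/2)=0$ implies $\pi_{p,q}X=0$. By Theorem~\ref{thm:BL}, the group $H_j=\Pi_jH$ vanishes for $j<0$, and for $j\geq0$ it is continuous Galois cohomology:
\[
H_j=\bigoplus_{d\geq0}H^d\big(F;\Z_2(d+j)\big).
\]
We write $\beta$ for the Bockstein $\pi_{p,q}(X/2)\to\pi_{p-1,q}X$. The slice spectral sequence is
\[
E_1=\bigoplus_{j,I}H_j\,v^I\Longrightarrow\pi_{\ast,\ast}B,
\]
where $v^I$ runs over the monomials in $v_1,\dots,v_n$. It is linear over $\pi_{\ast,\ast}M$, the differential $d_r$ raises slice filtration by $r$, and the filtration is finite in each coweight. We write $\partial\colon\Pi_Js_mB\to\Pi_{J-1}f_{m+1}B$ for the boundary map. The \emph{leading term} of a class in $f_mB$ is its image in $s_mB$.

\section{$\Ext$ over $E(n)$}\label{sec:Ext}
\subsection{Additive Structure}
Let $d$ denote the cobar differential. Since $\tau_0^{2^s}=\rho^{2^s-1}\tau_s$, we have
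\begin{equation}\label{eqn:RightUnit}
\eta_R(\tau^{2^s})=\tau^{2^s}+\rho^{\ell_s}\tau_s\quad(s\leq n),\qquad\eta_R(\tau^{2^{n+1}})=\tau^{2^{n+1}}.
\end{equation}
The cobar complex over $\R$ is free over $\F_2[\rho]$. So for $\nu(m)=s<\infty$ it contains the cocycle
\[
c_m=\rho^{-\ell_s}d(\tau^m)\equiv\tau^{m-2^s}\tau_s\pmod\rho.
\]
The cobar complex over $F$ is obtained from the real one by applying $k_\ast\otimes_{\F_2[\rho]}(-)$. Let $z_m\in\Ext^1$ be the class of the image of $c_m$. It has stem $2^{s+1}-2$ and coweight $m-1$. We put $v_s=z_{2^s}=[\tau_s]$ for $0\leq s\leq n$. Over $\R$, the class $z_{2^s(2j+1)}$ is Hill's $v_s(j)$.

\begin{thm}\label{thm:Ext}
As a $k_\ast$-module, $\Ext_{E(n)}(\M_2,\M_2)$ is
\begin{equation}\label{eqn:Basis}
\bigoplus_{\nu(j)\leq\mu(I)}\Ann_{k_\ast}\big(\rho^{\ell_{\nu(j)}}\big)\,\tau^jv^I\ \oplus\bigoplus_{\substack{\nu(m)\leq\mu(I)\\ \nu(m)<\infty}}\big(k_\ast/\rho^{\ell_{\nu(m)}}\big)\,z_mv^I,
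\end{equation}
where $v^I$ runs over the monomials in $v_0,\dots,v_n$. As a commutative algebra over the subring $\Ext^0\subset\M_2$, it is generated by the classes $z_m$, subject only to the following relations. In them, $s=\nu(m)$, $r=\nu(j)$, and $\tau^ja\in\Ext^0$ with $a\in k_\ast$.
\begin{enumerate}
\item $\rho^{\ell_s}z_m=0$.
\item If $s\leq r<\infty$, then $z_mz_j=z_{m+j-2^r}v_r$.
\item If $r\leq s$, then $(\tau^ja)z_m=(\tau^{j+m-2^s}a)v_s$.
\item If $s<r$, then
\[
(\tau^ja)z_m=az_{m+j}+\big(\tau^{m+j-2^r}\rho^{\ell_r-\ell_s}a\big)v_r,
\]
where the last term is omitted if $r=\infty$.
\end{enumerate}
\end{thm}

For $F=\R$, the annihilators with $\nu(j)<\infty$ vanish and we recover \cite[Theorem 3.1]{Hill}.

\begin{proof}[Proof of \eqref{eqn:Basis}]
Work first over $\R$. Represent each $v^I$ by a fixed cobar word $[\tau^I]$ in the $\tau_i$. Let $D$ be the free $\F_2[\rho]$-module on the cochains $\tau^j$ with $\nu(j)=\infty$, together with the pairs
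\[
\tau^m[\tau^I],\quad c_m[\tau^I]\qquad(\nu(m)\leq\mu(I),\ \nu(m)<\infty).
\]
The first kind of generator is a cocycle, and $d(\tau^m[\tau^I])=\rho^{\ell_{\nu(m)}}c_m[\tau^I]$. Thus $D$ is a complex which maps to the reduced cobar complex.

Modulo $\rho$, the cobar complex is that of an exterior Hopf algebra, with cohomology $\F_2[\tau,v_0,\dots,v_n]$. The generators of $D$ map bijectively to the monomials of this ring: the classes $c_m[\tau^I]$ account for the monomials $\tau^jv^{I'}$ with $\mu(I')<\nu(j)$, and the other generators account for the rest. So the map is a quasi-isomorphism modulo $\rho$. In each internal coweight, both complexes are bounded and finitely generated free over $\F_2[\rho]$. By the graded Nakayama lemma, the map is a chain homotopy equivalence. Tensoring with $k_\ast$ gives \eqref{eqn:Basis}.
\end{proof}

\begin{Remark}
The real cobar complex of any quotient of the dual Steenrod algebra splits in the same way. Over $F$, each infinite $\rho$-tower contributes a copy of $k_\ast$, and each Bockstein differential $d_r$ contributes $\Ann(\rho^r)\oplus k_\ast/\rho^r$. This applies to the computations of $\Ext_{\A(1)}$ and $\Ext_{\A(2)}$ in \cite{Hill,Em}. We claim no novelty for this additive form of base change; compare \cite{BCQ}.
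\end{Remark}

\subsection{Hidden Extensions}
\begin{proof}[Proof of the relations]
Relation (1) holds by construction.

It suffices to prove (2) over $\R$, where it is due to Hill. There $\Ext^2$ has a basis of classes $\rho^cz_{m'}v_q$ with $\nu(m')\leq q$ and $c<\ell_{\nu(m')}$. The stem $p$ of such a class satisfies $2^{q+1}<p+4\leq2^{q+2}$, so it determines $q$. The coweight then determines $m'$, and the stem determines $c$. Each tridegree therefore contains at most one non-zero class. The two sides of (2) have the same non-zero reduction modulo $\rho$, so they agree.

For (3), write $m=2^s+m'$. By \eqref{eqn:RightUnit}, $c_m\equiv\tau^{m'}\tau_s$ modulo $\rho^{2^{s+1}}$. Since $2^{s+1}>\ell_s\geq\ell_r$, this power of $\rho$ kills $a$, and (3) holds at the level of cochains.

For (4), divide the identity $d(\tau^{m+j})=\tau^jd(\tau^m)+d(\tau^j)\eta_R(\tau^m)$ by $\rho^{\ell_s}$ over $\R$. This gives
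\[
c_{m+j}=\tau^jc_m+\rho^{\ell_r-\ell_s}c_j\,\eta_R(\tau^m),
\]
with no last term if $r=\infty$. Now multiply by $a$. The class $b=\rho^{\ell_r-\ell_s}a$ is killed by $\rho^{\ell_s}$, so $b\,\eta_R(\tau^m)=\tau^mb$. Thus $az_{m+j}=(\tau^ja)z_m+(\tau^mb)z_j$, and applying (3) to the last term gives (4).

Finally, (2) rewrites any product of the generators as $z_mv^I$ with $\nu(m)\leq\mu(I)$. Relations (3) and (4) rewrite the product of this with a class in $\Ext^0$ as a sum of terms of \eqref{eqn:Basis}, and (1) gives the truncations there. Hence there are no further relations.
\end{proof}

\section{The Homotopy of $\BPn$}\label{sec:Main}
Suppose that $1\leq s=\nu(j)<\infty$. If $x\in H_j$ has mod $2$ reduction $\tau^ja$, with $a\in k_\ast$, we define
\[
\theta_s(x)=\beta\big(\rho^{\ell_s-1}\tau^{j-2^s+1}a\big)\in H_{j-2^s}.
\]
This operation raises cohomological degree by $\ell_s$. The section is devoted to the following theorem.

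\begin{thm}\label{thm:Main}
Let $F$ be any field of characteristic not $2$, and let $0\leq n\leq\infty$. The only differentials in the slice spectral sequence for the $2$-completion of $\BPn$ are
\[
d_{2^s-1}(xv^I)=\theta_s(x)\,v_sv^I\qquad\big(x\in H_j,\ \ 1\leq s=\nu(j)<\infty,\ \ s\leq\mu(I)\big).
\]
Consequently $E_\infty=\bigoplus_{j,I}G_{j,I}\,v^I$, where
\[
G_{j,I}=\begin{cases}
\ker\big(\theta_s\colon H_j\to H_{j-2^s}\big)&\text{if }1\leq s=\nu(j)<\infty\text{ and }s\leq\mu(I),\\
\coker\big(\theta_s\colon H_{j+2^s}\to H_j\big)&\text{if }s=\mu(I)<\nu(j),\\
H_j&\text{otherwise.}
\end{cases}
\]
\end{thm}

\subsection{Cyclotomic Twists}
Let $F_0$ be the prime field and let $L=\bigcup L_i$ be its cyclotomic $\Z_2$-extension. If $F_0=\F_p$, then $L=\F_p(\mu_{2^\infty})$ and we put $\lambda=p$. If $F_0=\Q$, then $L=\Q(\mu_{2^\infty})\cap\R$ and we put $\lambda=5$. The automorphism $\zeta\mapsto\zeta^\lambda$ of $\mu_{2^\infty}$ induces a topological generator $\gamma$ of $\mathrm{Gal}(L/F_0)$.

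Let $\OO$ be the colimit of the pushforwards of the sphere along $\Spec(L_i)\to\Spec(F_0)$. This is a commutative algebra with an action of $\Z=\langle\gamma\rangle$, and we pull it back to any extension of $F_0$. Smashing with $\OO$ has the effect of evaluating on $F\otimes L$. Let $S(1)$ be the $2$-complete topological sphere with $\gamma$ acting by degree $\lambda$. This is invertible, and we put $S(e)=S(1)^{\wedge e}$ for $e\in\Z$. Using completed smash products, we define
\[
X[e]=\big(X\wedge\OO\wedge S(e)\big)^{h\Z}=\mathrm{fib}\big(\lambda^e\gamma-1\colon X\wedge\OO\to X\wedge\OO\big).
\]
This is exact in $X$. There are a natural map $X\to X[0]$ and associative pairings $X[e]\wedge Y[e']\to(X\wedge Y)[e+e']$. The homotopy groups have restrictions along field extensions and a transfer $N$ from $F'$ to $F$. The transfer is natural in $X$ and satisfies the projection formula. If $F'\neq F$, then restriction followed by transfer is multiplication by $2$ on any $M$-module.

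\begin{lem}\label{lem:Twists}\mbox{}
\begin{enumerate}
\item The groups $\Pi_Jf_mB[e]$ and $\Pi_Jf_mM[e]$ vanish for $J<m-1$. In particular, $\Pi_0M[e]\to\Pi_0H[e]$ is onto.
\item The cofibers of $H\to H[0]$ and $H/2\to H[0]/2$ have homotopy only in coweight $-1$.
\item There are multiplicative identifications $H[e]/2=H[0]/2$, so $\Pi_j(H[e]/2)=k_\ast\tau^j$ for $j\geq0$. In characteristic zero they lift to $H[e]/4=H[0]/4$.
\item There is a class $u_j\in\pi_{0,-j}H[-j]$ reducing to $\tau^j$, defined over $\F_p$ and $\Q(\sqrt{-1})$ for all $j\geq0$, and over $\Q$ for even $j\geq0$. Over any extension of its field of definition, multiplication by $u_j$ is a bijection $\Pi_JH[e]\to\Pi_{J+j}H[e-j]$ for $J\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:Slices}, since taking a fiber lowers connectivity by at most one.

The mod $2$ \'etale cochains of $F$ are the fiber of $\gamma-1$ on those of $F\otimes L$. In weight $w$, Theorem~\ref{thm:BL} therefore shows that $H/2\to H[0]/2$ is an isomorphism in cohomological degrees at most $w$. Above these degrees the source vanishes, and the target lives only in degree $w+1$. This proves (2) modulo $2$, and completeness gives the integral statement.

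For (3), note that $H\wedge S(e)$ is the tensor product of $H$ with the ordinary $\Z[\gamma^{\pm1}]$-module $\Z_2$ on which $\gamma$ acts by $\lambda^e$. This action is trivial modulo $2$, and modulo $4$ if $\lambda=5$.

For (4), let $\zeta$ generate $\Z_2(1)$. In the listed cases $\zeta^{\otimes j}$ is defined over the top of the tower, and $\gamma$ multiplies it by $\lambda^j$. This gives $u_j$. The cofiber of multiplication by $\zeta^{\otimes j}$ on $H\wedge\OO$ has mod $2$ homotopy only in coweights less than $j$. The same then holds for its integral homotopy and for its homotopy fixed points.
\end{proof}

The extra classes in coweight $-1$ do not affect the spectral sequence for $B$.

\begin{lem}\label{lem:Descent}
Let $x\in\Pi_Js_mB$. If $x$ lifts to $f_mB[0]$, then it is a permanent cycle for $B$. If $m+r<J$ and the class $\partial x\in\Pi_{J-1}f_{m+1}B[0]$ lifts to $f_{m+r}B[0]$ with leading term $z$, then $x$ survives to $E_r$ for $B$ and $d_r(x)=z$.
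\end{lem}
\begin{proof}
We may assume $m<J$. For $m<i\leq J$ consider
\[
\Pi_{J-1}f_iB\longrightarrow\Pi_{J-1}(f_iB/f_JB)\longrightarrow\Pi_{J-1}(f_iB/f_JB)[0].
\]
The first map is bijective by Theorem~\ref{thm:Slices}. The second is bijective because, by Lemma~\ref{lem:Twists}(2), the relevant cofiber has homotopy in coweights at most $J-2$. Both hypotheses pass from $B[0]$ to the quotient tower on the right, and hence to $B$.
\end{proof}

Over $\R$, a real place of $L$ gives a ring map from $\OO$ to the sphere, and so a map $X[e]\to X$. We obtain a \emph{real restriction}
\[
\pi_{\ast,\ast}X[e](\Q)\longrightarrow\pi_{\ast,\ast}X(\R),
\]
which is compatible with the pairings.

\begin{lem}\label{lem:Small}
Let $X$ be $B$, $M$, or $H$, and let $m\geq0$.
\begin{enumerate}
\item Over $\F_p$ and $\Q(\sqrt{-1})$, the group $\pi_{p',q}f_mX[e]$ vanishes for $p'\leq2m-3$.
\item The real restriction for $f_mX$ is injective in stems at most $2m-3$ and surjective in stems at most $2m-2$.
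\end{enumerate}
\end{lem}
\begin{proof}
In a fixed bidegree the slice filtration is finite, and the $i$th slice is a sum of copies of $\Sigma^{2i,i}H$. It therefore suffices to show, for $X=H$, that the groups in (1) and the homotopy groups of the fiber of the map in (2) vanish in cohomological degrees at least $3$.

The fields $\F_p(\mu_{2^\infty})$ and $\Q(\mu_{2^\infty})$ have $2$-cohomological dimension at most $1$, and the fixed points add at most one to this. This proves (1).

For (2), the homotopy of $H/2\wedge\OO$ over $\R$ consists of the locally constant functions $\Z_2\to\M_2$, and $\gamma$ acts by translation. Here $\gamma-1$ is onto, with kernel the constants, so $H[e]\to H$ is an isomorphism on homotopy over $\R$. The fiber in question is thus obtained by taking fixed points of the fiber of the restriction from $L$ to $L\otimes\R$. The map
\[
H^d(L;\Z/2)\longrightarrow H^d(L\otimes\R;\Z/2)
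\]
is onto for $d=1$ by weak approximation, and bijective for $d\geq3$ by Tate's theorem. It is bijective for $d=2$ by the description of the Brauer group of a number field, since the local degrees of $L$ at all finite places are divisible by $2^\infty$. See \cite[Chapter VIII]{NSW} for these facts. The fiber of the restriction therefore lies in degrees at most $1$, first modulo $2$ and then integrally. Its fixed points lie in degrees at most $2$.
\end{proof}

\begin{prop}\label{prop:Easy}
Let $J\geq0$. If $F$ has positive characteristic or contains $\sqrt{-1}$, then $\Pi_JM[e]\to\Pi_JH[e]$ is onto. For every $F$, the image of this map contains $2\,\Pi_JH[e]$.
\end{prop}
\begin{proof}
In the first case, every class in $\Pi_JH[e]$ has the form $x_0u_J$ with $x_0\in\Pi_0H[e+J]$. The factor $x_0$ lifts by Lemma~\ref{lem:Twists}(1). The factor $u_J$ lifts over $\F_p$ or $\Q(\sqrt{-1})$, because the obstruction group $\pi_{-1,-J}f_1M[-J]$ vanishes by Lemma~\ref{lem:Small}(1). In the remaining case, $2x$ is the transfer of a class over $F'$.
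\end{proof}

By Lemma~\ref{lem:Descent}, the spectral sequence collapses for the fields in the first part of the proposition, as one expects from \cite{Ka,BBX}. These fields have $\rho^2=0$ in $k_2$, so $\theta_s=0$ and Theorem~\ref{thm:Main} holds for them. For the rest of the section we assume that $F$ has characteristic zero and that $F'\neq F$.

\subsection{Differentials over $\R$ and $\Q$}
Over $\R$, we have $H_j=\Z_2[\rho]/(2\rho)\cdot\tau^j$ for even $j\geq0$, where $\tau^j$ is the real restriction of $u_j$. We use the following result.

\begin{thm}[Hill \cite{Hill}; see also {\cite[\S\S2--3]{OO}}]\label{thm:Hill}
Over $\R$ and over $\C$, the Adams spectral sequence for $B$ has $E_2=\Ext_{E(n)}(\M_2,\M_2)$, converges to $\pi_{\ast,\ast}B$, and collapses. Over $\C$, we have $\pi_{\ast,\ast}B=\Z_2[\tau,v_1,\dots,v_n]$, where $2$ is detected by $v_0$ and $v_s$ by $v_s$.
\end{thm}

The real slice differentials are known \cite{HuKr,Ya,Ky}, but we need the following exact form of them.

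\begin{prop}\label{prop:Real}
Work over $\R$. Let $j\geq0$ be even and let $s=\nu(j)$. If $s=\infty$, then $\tau^j$ lifts to $B$. Otherwise there is a class $y\in\pi_{\ast,\ast}f_{2^s-1}B$ with leading term $\tau^{j-2^s}v_s$ such that $\partial\tau^j=\rho^{\ell_s}y$ in $\pi_{-1,-j}f_1B$.
\end{prop}
\begin{proof}
The class $2\tau^j$ lifts to $B$ by Proposition~\ref{prop:Easy} and Lemma~\ref{lem:Descent}. By Theorem~\ref{thm:Hill}, $\tau^j$ lifts exactly when its reduction lies in $\Ext^0$, that is, when $s=\infty$.

Now let $s<\infty$ and put $m=2^s-1$. By \eqref{eqn:Basis}, the $(-1)$-stem of $\Ext$ lies in filtration zero. So $\pi_{-1,-j}B$ injects into $\M_2$, and $\partial$ maps onto $\pi_{-1,-j}f_1B$. This group therefore has order $2$ and is generated by $\partial\tau^j$.

A homotopy class detected by $z_j$ has stem $2m$. It lifts to $f_mB$, since the lower slices vanish in this stem. Restricting to $\C$ shows that its leading term is $\tau^{j-2^s}(cv_s+g)$, where $c$ is a unit and $g$ is a polynomial in $v_1,\dots,v_{s-1}$ with no constant term. By induction on $s$, each class $\tau^{j-2^s}v_r$ with $1\leq r<s$ is a leading term, because $\nu(j-2^s+2^r)=r$. We may therefore remove $g$ and rescale to obtain $y$.

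It remains to show that $\rho^{\ell_s}y\neq0$ in $\pi_{-1,-j}f_1B$. Let $B'$ be the quotient of $B$ by the $v_i$ with $i\neq s$. Then $f_1B'=f_mB'$, and the composite $f_1B\to f_1B'\to s_mB'$ sends $\rho^{\ell_s}y$ to $\rho^{\ell_s}\tau^{j-2^s}v_s\neq0$.
\end{proof}

Over $\Q$ and over $\Q(\sqrt{-1})$, the map
\begin{equation}\label{eqn:DegreeOne}
\pi_{-1,-1}M[e]\longrightarrow\pi_{-1,-1}H[e]
\end{equation}
is bijective. Indeed, $\pi_{p,-1}f_1M[e]$ vanishes for $p\leq-1$ by Lemma~\ref{lem:Small}, since the corresponding real groups have coweight at most $0$. Over $\Q$, let $\rho_e\in\pi_{-1,-1}M[e]$ be the lift of the Bockstein of $\tau\in\pi_{0,-1}(H[e]/2)$. Then $2\rho_e=0$, and the real restriction of $\rho_e$ is $\rho$. By Lemma~\ref{lem:Twists}(3), the image of $\rho_e$ in $H[e]/2$ is also $\rho$. We continue to write $\rho$ for the untwisted symbol of $-1$. It satisfies $2\rho=0$ in $\pi_{\ast,\ast}M$, and it maps to $\beta(\tau)$ in $H$.

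\begin{prop}\label{prop:Rational}
Work over $\Q$. Let $j\geq0$ be even and let $s=\nu(j)$. If $s=\infty$, then $u_j$ lifts to $B[-j]$. Otherwise there is a class $y_j\in\pi_{\ast,\ast}f_{2^s-1}B[2^s-j]$ with leading term $u_{j-2^s}v_s$ such that
\[
\partial u_j=\rho^{\ell_s-1}\rho_{-2^s}\,y_j\quad\text{in }\pi_{-1,-j}f_1B[-j].
\]
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:Small}(2) to Proposition~\ref{prop:Real}. The real restriction is injective on $\pi_{-1,-j}f_1B[-j]$, which settles the case $s=\infty$. Otherwise put $m=2^s-1$. The boundary of $u_{j-2^s}v_s$ lies in stem $2m-1$ of $f_{m+1}B[2^s-j]$. The real restriction is injective there, so this boundary vanishes and a lift $y_j$ exists. The real restriction for $f_{m+1}B$ is onto in stem $2m$, so we may adjust $y_j$ until it restricts to $y$. The two sides of the stated equation then have the same real restriction.
\end{proof}

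\subsection{Non-existence of Correction Terms}
We return to the field $F$. By Lemma~\ref{lem:Twists}(1), we have $\Pi_{-1}M[e]=\Pi_{-1}H[e]$ and $\Pi_0f_1M[e]=\Pi_{-1}H[e]\cdot v_1$. This gives an exact sequence
\begin{equation}\label{eqn:Low}
\Pi_1M[e]\to\Pi_1H[e]\to\Pi_{-1}H[e]\xrightarrow{v_1}\Pi_0M[e]\to\Pi_0H[e]\to0.
\end{equation}
The middle group could contribute correction terms to our formulas, and these would produce longer differentials. The next two lemmas exclude them.

The ring $\Pi_0M=H_0$ reduces modulo $2$ to $k_\ast$. For $a\in k_\ast$, choose a lift $\tilde a\in\Pi_0M$ and put
\[
\kappa_e(a)=\tilde a\rho_e\in\Pi_0M[e].
\]
Since $2\rho_e=0$, this does not depend on the lift. In particular, we may take $\tilde a$ to be a sum of products of symbols, so that it comes from the sphere spectrum. The image of $\kappa_e(a)$ in $H[e]$ is $\beta(\tau a)$, which reduces to $\rho a$. Every element of $\Pi_0H[e]$ killed by $2$ arises in this way.

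\begin{lem}\label{lem:Kappa}
If $\kappa_e(a)$ maps to zero in $H[e]$, then $\rho a=0$ and $\kappa_e(a)=0$.
\end{lem}
\begin{proof}
Reducing modulo $2$ gives $\rho a=0$, so $a=N(c)$ by \eqref{eqn:Norm}. Over $\Q(\sqrt{-1})$, the image of $\rho_e$ in $H[e]/2$ vanishes. By \eqref{eqn:DegreeOne}, we can write $\rho_e=2\iota$ there, with $\iota\in\pi_{-1,-1}M[e]$. The projection formula gives
\[
\kappa_e(a)=2g,\qquad g=N(\tilde c\,\iota).
\]
By hypothesis, the image of $g$ in $H[e]$ is killed by $2$. So \eqref{eqn:Low} gives
\[
g=\kappa_e(a')+wv_1
\]
for some $a'\in k_\ast$ and $w\in\Pi_{-1}H[e]$.

Let $b\colon M\to\Sigma^{2,1}H$ correspond to the first Chern class under the Thom isomorphism. As a map of spectra, it commutes with transfers and is linear over the homotopy of the sphere. The classes $b(\iota)$ and $b(\rho_e)$ lie in $\pi_{-3,-2}H[e]$, over $\Q(\sqrt{-1})$ and $\Q$ respectively. These groups vanish by Lemma~\ref{lem:Small}, since $\pi_{-3,-2}H=0$ over $\R$. Choosing $\tilde c$ and $\tilde a'$ to come from the sphere, we conclude that $b(g)=0$ and $b(\kappa_e(a'))=0$.

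The composite $b\circ v_1$ lies in $[M,H]=\Z_2$, so it is a multiple of the Thom class. The multiple is the Chern number of $v_1$, which is twice a unit. Applying $b$ to the formula for $g$ thus gives $2w=0$. Therefore $\kappa_e(a)=2g=2\kappa_e(a')+2wv_1=0$.
\end{proof}

\begin{lem}\label{lem:Lifts}\mbox{}
\begin{enumerate}
\item Every $x\in\Pi_1H[e]$ is congruent modulo $2\,\Pi_1H[e]$ to the image of a class $\tilde x\in\Pi_1M[e]$ for which $\tilde x\rho^2$ is divisible by $2$.
\item If $\tilde x\in\Pi_0M[e]$ maps to $a\in k_\ast=\Pi_0(H[e]/2)$, then $\tilde x\rho^2=\kappa_e(a)\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $\tau a$ be the reduction of $x$. Then $\beta(\tau a)=0$, so Lemma~\ref{lem:Kappa} gives $\rho a=0$ and $\kappa_e(a)=0$. Over $\Q$, choose $\sigma\in\pi_{0,-1}(M[e]/2)$ with $\beta(\sigma)=\rho_e$. Its image in $H[e]/2$ is non-zero, so it is $\tau$. The class $\tilde a\sigma$ has Bockstein $\kappa_e(a)=0$, so it is the reduction of some $\tilde x\in\Pi_1M[e]$. The image of $\tilde x$ in $H[e]$ has the same reduction as $x$. Finally, $\rho\tilde a$ is divisible by $2$ in $\Pi_0M$, so $\rho^2\tilde a=0$. Hence $\tilde x\rho^2$ reduces to zero modulo $2$.

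For (2), part (1) and Proposition~\ref{prop:Easy} show that the first map in \eqref{eqn:Low} is onto. So multiplication by $v_1$ is injective there. The classes $\tilde x\rho$ and $\kappa_e(a)$ both map to $\beta(\tau a)$ in $H[e]$, so they differ by some $wv_1$. Both are killed by $2$, so $2w=0$. Thus $w=\beta(a')$ for some $a'\in k_\ast=\Pi_0(H[e]/2)$. The class $\rho a'$ lifts to $H[e]$, being the reduction of the image of $\kappa_e(a')$. Therefore $w\rho=\beta(\rho a')=0$.
\end{proof}

\subsection{The Differentials and the $E_\infty$-page}
\begin{prop}\label{prop:Cycles}
Let $j\geq0$ be even and let $s=\nu(j)$.
\begin{enumerate}
\item If $s=\infty$, then $H_j$ consists of permanent cycles.
\item If $1\leq r<s$ and $r\leq n$, then $H_jv_r$ consists of permanent cycles.
\item If $s<\infty$, then every $x\in H_j$ survives to $E_{2^s-1}$, and $d_{2^s-1}(x)=\theta_s(x)v_s$. If $\theta_s(x)=0$, then $x$ is a permanent cycle.
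\item The group $H_{j+1}$ consists of permanent cycles.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Descent}, we may work in $B[0]$. Let $x\in H_j$ have reduction $\tau^ja$. By Lemma~\ref{lem:Twists}, we can write $x=x_0u_j$ with $x_0\in\Pi_0H[j]$, and we can lift $x_0$ to $\tilde x_0\in\Pi_0M[j]$. This lift maps to $a$ in $H[j]/2$.

For (1), multiply $\tilde x_0$ by a lift of $u_j$. For (2), the class $\tilde x_0y_{j+2^r}$ is a lift of $xv_r$.

For (3), put $\ell=\ell_s$, so that $\ell\geq3$. Proposition~\ref{prop:Rational} and Lemma~\ref{lem:Lifts}(2) give
\[
\partial x=\tilde x_0\,\rho^{\ell-1}\rho_{-2^s}\,y_j=\tilde a\,\rho^{\ell-2}\rho_j\rho_{-2^s}\,y_j.
\]
Over $\Q$, we have $\rho^{\ell-2}\rho_j\rho_{-2^s}=\rho^{\ell-1}\rho_{j-2^s}$ by Lemma~\ref{lem:Small}(2), since both sides have stem $-\ell\leq-3$ and real restriction $\rho^\ell$. Therefore
\[
\partial x=\kappa_{j-2^s}(\rho^{\ell-1}a)\,y_j.
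\]
The right side comes from $f_{2^s-1}B[0]$, and its leading term is
\[
\beta(\tau\rho^{\ell-1}a)\,u_{j-2^s}v_s=\theta_s(x)v_s.
\]
This gives the differential. Suppose that $\theta_s(x)=0$. Multiplication by $u_{j-2^s}$ is injective in coweight $0$, so $\kappa_{j-2^s}(\rho^{\ell-1}a)$ maps to zero in $H[j-2^s]$. By Lemma~\ref{lem:Kappa} this class is itself zero, and so $\partial x=0$.

For (4), write $x\in H_{j+1}$ as $x_1u_j$ with $x_1\in\Pi_1H[j]$. The multiples of $2$ in $H_{j+1}$ are permanent cycles by Proposition~\ref{prop:Easy}. By Lemma~\ref{lem:Lifts}(1), we may therefore assume that $x_1$ has a lift $\tilde x_1$ with $\tilde x_1\rho^2$ divisible by $2$. Now $\partial x=\tilde x_1\,\partial u_j$. If $s=\infty$, this is zero. Otherwise it equals $\tilde x_1\rho^2\cdot\rho^{\ell_s-3}\rho_{-2^s}y_j$, which is zero because $2\rho_{-2^s}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
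Call the summand $H_jv^I$ of $E_1$ a \emph{source} if $1\leq\nu(j)<\infty$ and $\nu(j)\leq\mu(I)$. Call it a \emph{target} if $\mu(I)<\nu(j)$. Sending $H_jv^I$ to $H_{j-2^s}v_sv^I$, where $s=\nu(j)$, is a bijection from sources to targets.

Multiply the statements of Proposition~\ref{prop:Cycles} by monomials in the $v_i$. We find that every summand which is not a source consists of permanent cycles. A source with $\nu(j)=s$ survives to $E_{2^s-1}$, where it maps to its own target by $\theta_s$, and the kernel of $\theta_s$ consists of permanent cycles. By induction on the page, each matched pair is unchanged until that page. It is then replaced by the kernel and cokernel of $\theta_s$, and it never changes again. The unmatched summands never change.
\end{proof}

The pattern of differentials reflects the nilpotence of $\rho$ in $k_\ast$. By definition, $\theta_s=0$ if $\rho^{2^{s+1}-2}=0$. On the other hand, $\theta_s(\beta(\tau^{2^s+1}))$ reduces to $\rho^{2^{s+1}}$. So the spectral sequence collapses whenever $-1$ is a sum of two squares, while over a formally real field $\theta_s\neq0$ for every $1\leq s\leq n$.

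\section{Applications}
\subsection{The Adams Spectral Sequence for $BPGL$}
Let $n=\infty$. The Adams spectral sequence for $BPGL$ is multiplicative, and its $E_2$-term is the algebra of Theorem~\ref{thm:Ext} \cite{Or,Ho}. It collapses over $\R$ \cite{Hill} but not over $\Q$ \cite{OO}. We can now decide the question for every field. Let $\chi$ be the $2$-adic cyclotomic character of $F$.

\begin{thm}
The Adams spectral sequence for $BPGL$ over $F$ collapses at $E_2$ if and only if $\chi$ takes values in $\{\pm1\}$.
\end{thm}
\begin{proof}
Suppose that it collapses. The class $z_3$ maps to $\tau^2v_0$ in the Adams spectral sequence for $H$, which is the $2$-Bockstein spectral sequence. So $\tau^2$ lifts to $H^0(F;\Z/2^r(2))$ for all $r$, and $\chi^2=1$.

Conversely, suppose that $\chi^2=1$. Then $\tau^j$ lifts to $H_j$ over $F$ for even $j$, and over $F'$ for all $j$. By \eqref{eqn:Norm}, if $j$ is odd and $\rho a=0$, then $\tau^ja$ also lifts to $H_j$ over $F$. Thus every class $\tau^ja\in\Ext^0$ lifts to some $x\in H_j$. If $1\leq s=\nu(j)<\infty$, then $\rho^{\ell_s-1}a$ is killed by $\rho$. The class $\rho^{\ell_s-1}\tau^{j-2^s+1}a$ therefore lifts to $H$, and $\theta_s(x)=0$. By Theorem~\ref{thm:Main}, every class in $\Ext^0$ comes from $\pi_{\ast,\ast}B$, so it is a permanent cycle.

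Now let $s=\nu(m)$. By Theorem~\ref{thm:Main}, there is a class $y\in\pi_{\ast,\ast}B$ with leading term $\tau^{m-2^s}v_s$, where we read $v_0$ as $2$. It maps to zero in $\M_2$, so it determines a permanent cycle in $\Ext^1$. By \eqref{eqn:Basis} and a comparison of degrees, this cycle has the form
\[
\epsilon z_m+\sum_r(\tau^{m-2^r}a_r)v_r,\qquad\epsilon\in\F_2,
\]
where $r>s$, $2^r<m$, and $a_r$ has positive degree. Over an algebraic closure, the sum vanishes and $y$ becomes $\tau^{m-2^s}v_s$, which has Adams filtration one. So $\epsilon=1$. For $m=2^s$ the sum is empty, so each $v_s$ is a permanent cycle. It follows that every $z_m$ is a permanent cycle. These classes generate $E_2$ over $\Ext^0$.
\end{proof}

\subsection{Algebraic Cobordism and $K$-theory}
We keep $n=\infty$. Multiplying the inclusion $BPGL\to MGL_{(2)}$ by the monomials in the remaining generators gives an isomorphism on slices. Theorem~\ref{thm:Main} therefore has the following consequence.

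\begin{cor}
Over any field of characteristic not $2$, the associated graded of the slice filtration on $\pi_{\ast,\ast}(MGL^\wedge_2)$ is
\[
\Big(\bigoplus_{j,I}G_{j,I}\,v^I\Big)\otimes\Z\big[x_i\mid i+1\text{ is not a power of }2\big].
\]
\end{cor}

For $K$-theory, only the first operation appears. We extend $\theta_1$ by zero on the groups $H^d(F;\Z_2(w))$ with $d<0$.

\begin{cor}
Let $F$ be any field of characteristic not $2$. The motivic spectral sequence for $K_\ast(F;\Z_2)$ degenerates after its first differential. The group $K_p(F;\Z_2)$ has a finite filtration whose quotients, indexed by $0\leq d\leq w$ with $p=2w-d$, are
\[
\begin{cases}
H^d(F;\Z_2(w))&w-d\text{ odd},\\
\ker\big(\theta_1\colon H^d(F;\Z_2(w))\to H^{d+3}(F;\Z_2(w+1))\big)&w-d\equiv2\bmod4,\\
\coker\big(\theta_1\colon H^{d-3}(F;\Z_2(w-1))\to H^d(F;\Z_2(w))\big)&w-d\equiv0\bmod4.
\end{cases}
\]
\end{cor}
\begin{proof}
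The motivic spectral sequence is the weight zero part of the slice spectral sequence for $KGL$. The slices are $H[\omega^{\pm1}]$, where $\omega$ is the Bott class \cite{Le}. The orientation $BPGL\to KGL$ sends $v_1$ to a unit multiple of $\omega$, and $\omega$ acts invertibly on the spectral sequence. We push forward the statements of Theorem~\ref{thm:Main}. For odd $j$, the classes in $H_j$ are permanent cycles. For $j\equiv0\bmod4$, the classes in $H_jv_1$ are permanent cycles, and hence so are those in $H_j$ once $\omega$ is inverted. For $j\equiv2\bmod4$, we have $d_1(x)=\theta_1(x)\omega$, and the kernel consists of permanent cycles.
\end{proof}

In particular, the kernel of the edge map from completed Milnor $K$-theory to $K_d(F;\Z_2)$ is exactly $\theta_1H^{d-3}(F;\Z_2(d-1))$. It consists of multiples of $\{-1,-1,-1\}$, and it contains all multiples of $\{-1,-1,-1,-1\}$ in this degree.

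These filtrations do not split in general. For example, $K_3(\Q;\Z_2)=\Z/16$ is an extension of $\Z/8$ by $\Z/2$. We leave open a uniform description of such extensions, as well as the analogue of Theorem~\ref{thm:Main} for connective Hermitian $K$-theory.

\end{document}
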